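# What Chaos Can Erase: Computing Bound Information, Its Zeros, and Its Roughness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The information that a chaotic map creates splits into an ephemeral part, which is forgotten, and a bound part, which is stored. For the Tent map this split has been computed exactly only at special slopes with a finite Markov partition. We give an exact series, valid at every slope and built from the orbit of the turning point. We prove that the bound information is continuous and nowhere differentiable in the slope, and we find its exact leading singularity at a dense set of slopes. We also determine where it vanishes. For the Tent map the zeros are precisely the band mergings. For Logistic maps with an invariant density the only zero is at $a=4$, which corrects an earlier numerical finding.

---

Records differ in how well they survive damage. A smudged letter in a sentence can usually be restored from its neighbors, but a smudged digit in a list of lottery draws cannot. Chaotic systems write records of both kinds. James, Burke, and Crutchfield [1] used this distinction to split the metric entropy into a part that is forgotten and a part that is stored. Their numerical estimates for simple maps showed intricate dependence on the control parameter, even where the entropy itself is smooth. Here we derive that dependence exactly for the Tent map, and we decide when the Tent and Logistic maps store nothing.

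Two sequences illustrate the method. In a string of fair coin tosses, flipping any one symbol gives another possible string. In a string where 00 is forbidden, a 0 can always be flipped, but a 1 can be flipped only if both its neighbors are 1s. If all allowed strings are weighted equally, each flippable symbol carries one bit that its context cannot restore, and every other symbol carries none. Measuring what is forgotten then amounts to counting flips.

Let $\ldots X_{-1}X_0X_1\ldots$ be the stationary binary process that records on which side of its turning point the map's state lies. Write $X_{:0}$ for the past and $X_{1:}$ for the future. In bits, the entropy rate, the *ephemeral information*, and the *bound information* are

$$
h_\mu=\mathrm H[X_0|X_{:0}],\qquad r_\mu=\mathrm H[X_0|X_{:0},X_{1:}],\qquad b_\mu=h_\mu-r_\mu .
$$

The quantity $r_\mu$ is the erasure entropy of Verdú and Weissman [2], and $b_\mu$ is the predictive information rate of Abdallah and Plumbley [3]; see also [4].

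Related work treats Gibbs measures [5], renewal processes [6], and finer decompositions based on bidirectional machines [7]. For the Tent map, the best exact result we know of remains the finite-state calculation of [1], which applies at countably many slopes. A separate literature studies how the average of a fixed, regular observable varies in families of expanding unimodal maps. It establishes a $\delta\ln(1/\delta)$ modulus of continuity [8], failure of linear response [9], and limit laws at typical parameters [10, 11]. Those results do not cover $r_\mu$, which is not such an average, and our nondifferentiability result holds at every parameter. All proofs are in the Supplementary Material.

We begin with the Logistic map $f(x)=ax(1-x)$. Reference [1] reported that $b_\mu$ vanishes where chaotic bands merge, at $a=4$, $3.67857\ldots$, $3.59257\ldots$, and so on. Only the first of these is a zero.

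**Theorem 1.** *Suppose the Logistic map has an invariant probability density, and let $\mu$ be the corresponding measure. Then $b_\mu=0$ if and only if $a=4$.*

The hypothesis holds at the band mergings [12], and whenever an ergodic measure satisfies Pesin's identity with a positive exponent [13]. The proof shows that $b_\mu=0$ would make the return map to the central band a fair coin, which a quadratic map permits only at $a=4$. This last rigidity step is close to results of Bruin and Hawkins [14] and of Dobbs and Mihalache [15].

Now consider the Tent map with slope $a\in(1,2]$ and its invariant density. An affine change of coordinate puts it in the form

$$
T(x)=1-a|x|,\qquad x\in[-1,1].
$$

Here $h_\mu=\log_2a$. We show that $r_\mu$ is the probability that a symbol can be flipped, in the spirit of the Lanford–Ruelle theorem [16]. We then evaluate this probability on Hofbauer's tower [17].

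The answer uses three sequences. The first is the orbit of the turning point, up to signs:

$$
e_1=1,\qquad e_{n+1}=\tau(e_n),\qquad 
\tau(e)=\begin{cases}ae-1,&e>0,\\ ae+1,&e\le0.\end{cases}
$$

For the second, set $\beta(2)=1$, and call $n\ge2$ a *cut* if $e_n>0$ and $e_{\beta(n)}>0$. Put $\beta(n+1)=1$ if $n$ is a cut, and $\beta(n+1)=\beta(n)+1$ otherwise. The third is

$$
g_1=0,\qquad g_n=2\max\{0,\min(e_n,e_{\beta(n)})\}-g_{\beta(n)} .
$$

**Theorem 2.** *For every $a\in(1,2]$ the Tent map has*

$$
r_\mu=\frac{\sum_{n\ge1}g_n\,a^{-n}}{\sum_{n\ge1}e_n\,a^{-n}},\qquad b_\mu=\log_2a-r_\mu . \tag{1}
$$

*The denominator is positive, and stopping both sums at $n$ makes an error $O(na^{-n})$. Moreover, $b_\mu=0$ if and only if $a=2^{1/2^k}$ for some integer $k\ge0$.*

Two known values provide checks. At the golden mean slope the forbidden word is 00. The sequence $e$ repeats $(1,a-1,0)$ and $g$ repeats $(0,2(a-1),0)$, so $r_\mu=(5-\sqrt5)/5$. This is the limiting degree per dimension of Fibonacci cubes [18].

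The slope solved in [1] satisfies $a^3=2a+2$. With $t=1/a$ and $y=1/(1+a)$, one finds $e=(1,a-1,y,-y,y,\ldots)$, and the sums in Eq. (1) are geometric:

$$
r_\mu=2\,\frac{t(a-1)+t^2y+(y-a+1)\,t^4/(1-t^2)}{1+t(a-1)+t^2y-y\,t^3/(1+t)}\approx0.64826 .
$$

This agrees with the value found there.

The graphs in [1] suggested that $b_\mu$ is not differentiable. In fact it has a derivative at no point.

**Theorem 3.** *For the Tent map:*

*(i) $b_\mu$ is continuous on $(1,2]$. On each compact subset of an interval $(2^{1/2^{k+1}},2^{1/2^k}]$ it satisfies $|b_\mu(a)-b_\mu(a')|\le C\delta\ln(1/\delta)$ for small $\delta=|a-a'|$.*

*(ii) If the turning point is periodic at $a_0$, then $r_\mu(a_0)>0$ and, as $\delta\downarrow0$,*

$$
b_\mu(a_0+\delta)-b_\mu(a_0)=\frac{r_\mu(a_0)}{a_0\ln a_0}\,\delta\ln\frac1\delta+O(\delta). \tag{2}
$$

*Such slopes are dense, so the modulus in (i) cannot be improved on any interval.*

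*(iii) Neither $b_\mu$ nor $r_\mu$ has a finite derivative at any $a\in(1,2]$.*

The coefficient in Eq. (2) has a simple interpretation. Raising the slope by $\delta$ admits new words, which occur at a rate of about $\delta/a_0$. Each shadows the turning point's cycle for about $\log_{a_0}(1/\delta)$ steps, during which almost nothing can be flipped. It displaces a stretch in which a fraction $r_\mu$ of the symbols could have been flipped.

In summary, one orbit determines how much of the Tent map's information is stored. The stored amount vanishes only at band mergings and is nowhere differentiable, although the total $\log_2a$ is analytic. The Logistic map behaves differently, storing some information at every band merging below $a=4$. We have not determined the parameter regularity of $b_\mu$ for the Logistic or Lozi maps. Their expansion is nonuniform, so flippable symbols need not carry exactly one bit.

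---

# Supplementary Material

We abbreviate $r=r_\mu$ and $b=b_\mu$.

## Locating the Zeros of the Bound Information

**Lemma 1.** *If $b=0$, then $X_0$ and $X_{1:}$ are conditionally independent given the tail $\mathcal T=\bigcap_n\sigma(X_{n:})$.*

*Proof.* The entropy rate is the same in both time directions, so $b=\mathrm I[X_0:X_{:0}|X_{1:}]$. If this vanishes, then $\mathrm I[X_0:X_{-n}|X_{1:}]=0$ for all $n\ge1$. Shifting by $n$ gives $\mathrm H[X_0|X_{n:}]=\mathrm H[X_0|X_{n+1:}]$. By martingale convergence, $\mathrm H[X_0|X_{1:}]=\mathrm H[X_0|\mathcal T]$. ∎

**Proof of Theorem 1.** At $a=4$ the process is a fair coin, so $b=0$.

For the converse we use the standard structure of a quadratic map with an invariant density $\rho$ [13, S1, S2]. The support is a cycle of intervals $B_0,\dots,B_{p-1}$ with disjoint interiors, and $\frac12$ is interior to $B_0$. Symbol sequences determine points. The map $G=f^p$ is exact, meaning that it has trivial tail, for the normalized restriction $\mu_0$ of $\mu$ to $B_0$. Thus $\mathcal T$ records only which band contains $x_0$.

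Suppose $b=0$. By Lemma 1, $X_0$ is independent of $f(x_0)$ under $\mu_0$. With $q=\mu_0(x<\frac12)\in(0,1)$, this says that

$$
(1-q)\rho(x)=q\,\rho(1-x) \tag{S1}
$$

for almost every $x<\frac12$, where $\rho$ is restricted to $B_0$. Hence $B_0$ is symmetric about $\frac12$, and $G$ maps each half monotonically onto $B_0$. Furthermore, every inverse branch $\psi$ of $G^n$ multiplies $\mu_0$-measure by a constant $P_\psi\le\max(q,1-q)^n$.

Let $\omega$ be the endpoint of $B_0$ fixed by $G$. Let $\Theta(x)$ be the $\mu_0$-measure of the segment between $\omega$ and $x$. This is a homeomorphism from $B_0$ to $[0,1]$.

*Step 1: $\Theta$ is analytic.* We magnify at a typical point, as in [S3]. Choose $y$ whose orbit avoids $\frac12$, such that $\Theta'(y)$ is finite and nonzero, and such that $G^ny\to y_\infty\in\operatorname{int}B_0$ along a subsequence. Let $\psi_n$ be the inverse branch of $G^n$ taking $G^ny$ to $y$.

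All critical values of the polynomial $G^n$ are real. So $\psi_n$ extends univalently to $(\mathbb C\setminus\mathbb R)\cup\operatorname{int}B_0$. By Koebe's theorem, the maps $\chi_n=(\psi_n-y)/\psi_n'(G^ny)$ converge along a further subsequence to a univalent map $\chi$. The intervals $\psi_n(B_0)$ shrink to $y$, so for $x\in\operatorname{int}B_0$,

$$
\pm P_{\psi_n}\big(\Theta(x)-\Theta(G^ny)\big)=\Theta(\psi_nx)-\Theta(y)=\big(\Theta'(y)+o(1)\big)\psi_n'(G^ny)\,\chi_n(x).
$$

In the limit, $\Theta-\Theta(y_\infty)$ is a nonzero constant multiple of $\chi$. Hence $\Theta$ is analytic on $\operatorname{int}B_0$, with nonzero derivative. Letting $x\to\frac12$ in Eq. (S1) gives $q=\frac12$.

*Step 2: $\Theta^{-1}$ extends to an entire function.* Extend $\Phi=\Theta^{-1}$ to an even function of period 2 on $\mathbb R$. Since $q=\frac12$,

$$
\Phi(2s)=G(\Phi(s)).
$$

The function $\Phi$ is analytic away from the integers. Applying this equation near $s=\frac12$, and then near $s=1$, shows that it is analytic at the integers too. By periodicity it is holomorphic in a horizontal strip. The equation then extends it to all of $\mathbb C$.

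*Step 3: rigidity.* This is a special case of Ritt's study of periodic functions with a multiplication theorem [S4]; we argue directly. Let $\mathcal K\supset[0,1]$ be the compact set of complex points with bounded $f$-orbit. Suppose $\Phi(s_0)\in\mathcal K$ for a nonreal $s_0$. For all integers $j$ and all $n\ge0$,

$$
G^n\Phi(s_0+j2^{1-n})=\Phi(2^ns_0)\in\mathcal K .
$$

Since $\mathcal K$ is closed and completely invariant, $\Phi$ maps the whole horizontal line through $s_0$ into $\mathcal K$. The same then holds for the lines at heights $\pm2^n\operatorname{Im}s_0$. Periodicity and the maximum principle make $\Phi$ bounded, hence constant, which is false.

Therefore $\Phi$ omits every value in $[0,1]\setminus B_0$. This set is empty or infinite, so by Picard's theorem it is empty. Thus $B_0=[0,1]$ and $a=4$. ∎

**Zeros for the Tent map.** For $a>\sqrt2$ the map is exact, and its density is supported on the whole core $[1-a,1]$ [S5]. If $b=0$, Lemma 1 makes $X_0$ independent of $T(x_0)$. The support is then symmetric about $0$, so $a=2$. At $a=2$ the process is a fair coin.

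For $a\le\sqrt2$, put $y=1/(1+a)$. Typical orbits alternate between $[-y,y]$ and $[y,1]$. On the first interval, the substitution $x=(1-a)z$ conjugates $T^2$ to the Tent map of slope $a^2$. The process therefore interleaves 1s with the complemented process for slope $a^2$, and the past almost surely reveals the phase. Hence

$$
r(a)=\tfrac12\,r(a^2),\qquad b(a)=\tfrac12\,b(a^2)\qquad(1<a\le\sqrt2). \tag{S2}
$$

This proves the last assertion of Theorem 2. ∎

## Counting Flips

From now on $T$ is the Tent map, $t=1/a$, and $c_n=T^n(0)$, so that $|c_n|=|e_n|$. Let $\mathcal P$ be the transfer operator, and let $J\subset[-1,1]$ denote an interval. We use two standard facts.

**(F1)** The invariant density $\rho$ is unique. The variation of $\mathcal P^k1_J$ is at most $C$, and its Cesàro means converge to $|J|\rho$ in $L^1$ [S6]. The constant is uniform for $a\in[\frac43,2]$, because there $T^3$ has slope greater than 2 and uniformly separated turning points.

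**(F2)** For $a$ in a compact subset of $(\sqrt2,2]$, there are uniform constants $C$ and $\lambda<1$ with $\|\mathcal P^k1_J-|J|\rho\|_1\le C\lambda^k$. This follows from exactness [S5] and stability of the spectral gap [S7].

Below, $C$, $c>0$, and $\lambda<1$ are constants that may change from line to line. They are uniform wherever these two facts are.

A *lap* of $T^k$ is a maximal interval on which it is affine. Each point of $(-1,1)$ that first reaches $0$ at time $k$ contributes $t^k$ to $\mathcal P^k1_{[-1,1]}$ near $0$. By (F1) there are at most $Ca^k$ such points. Consequently $T^k$ has at most $Ca^k$ laps.

Let $A_k(J)$ be the set of $x\in J$ for which some $x'\in J$ has the same symbols except at time $k$. Equivalently, $x$ and $x'$ lie in the same lap of $T^k$ and $T^kx'=-T^kx$. With $\varphi(J)=|J\cap(-J)|$,

$$
F_k(J):=|A_k(J)|=t^k\sum_L\varphi(T^kL),
$$

where $L$ ranges over the laps of $T^k$ on $J$. We say that $J$ is *cut* if $0$ is interior to it, that is, if $\varphi(J)>0$. Write $A_k=A_k([-1,1])$.

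The function $F_k$ is continuous in $a$ and $J$. Indeed, it is a sum over all words of length $k$, and the endpoints of each word's image interval arise from affine maps and from maxima or minima with $0$.

**Lemma 2.** *For every $a\in(1,2]$ we have $r>0$ and $|r-\mu(A_m)|\le Ct^m$, and the Cesàro means of $F_k(J)$ converge to $r|J|$. Under (F2),*

$$
\big|F_k(J)-r|J|\big|\le C\lambda^k. \tag{S3}
$$

*Proof.* By stationarity, $r$ is the limit of $H_m=\mathrm H[X_m|X_0,\dots,X_{m-1},X_{m+1:}]$. The conditioning determines $x_0$ outside $A_m$. On $A_m$ it leaves two candidates $x,x'$. Their odds are $\rho(x):\rho(x')$, because $x\mapsto x'$ is an isometry on each lap.

The binary entropy satisfies $1-H_2(s)\le|1-2s|$, and laps of $T^m$ have length at most $2t^m$. Therefore

$$
0\le\mu(A_m)-H_m\le\int_{A_m}|\rho(x)-\rho(x')|\,dx\le2t^m\operatorname{Var}\rho .
$$

So $\mu(A_m)\to r$.

For any interval $J'$, the sets $A_m(J')$ and $A_m\cap J'$ differ only within $2t^m$ of the endpoints of $J'$. Apply this to the at most $Ca^{k-m}$ lap images of $T^{k-m}$ on $J$. For $k\ge m$ we obtain

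$$
\Big|F_k(J)-\int_{A_m}\mathcal P^{k-m}1_J\Big|\le Ct^m .
$$

Averaging in $k$ and using (F1) gives both the Cesàro limit and the bound on $|r-\mu(A_m)|$. Taking $m=\lfloor k/2\rfloor$ and using (F2) gives Eq. (S3).

For positivity, note that the lap images of $T^k$ on $[-1,1]$ have total length $2a^k$ and number at most $Ca^k$. At least $a^k/2$ of them therefore have length at least $1/C$. Any interval that long is cut within a fixed number $q$ of steps. By compactness, $F_0+\dots+F_q$ has a positive minimum on such intervals. Thus $\sum_{i=0}^qF_{k+i}([-1,1])\ge c$ for all $k$, and $r>0$. ∎

## Summing over the Critical Orbit

Reflecting an interval about $0$ changes neither its length, nor $\varphi$, nor its image. Write $\langle x,y\rangle$ for $[-y,x]$ up to reflection. Its length is $x+y$, and $\varphi=2\max\{0,\min(x,y)\}$.

If $x$ and $y$ are both positive, the interval is cut, and its lap images under $T$ are $\langle\tau x,1\rangle$ and $\langle\tau y,1\rangle$. Otherwise it has the single image $\langle\tau x,\tau y\rangle$.

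The levels of Hofbauer's tower are $D_n=\langle e_n,e_{\beta(n)}\rangle$ for $n\ge2$. The level $D_2$ is the core.

If $m=\beta(n)\ge2$, then $e_n\le e_{\beta(m)}$; that is, $D_n\subset D_m$ with the common endpoint $e_m$. This follows by induction. It is trivial when $\beta(m)=1$, and monotonicity of $T$ preserves it during a step in which neither interval is cut.

In particular, if $n$ is a cut, then $\beta(n)$ is a cut or equals 1. The lap images of $D_n$ are therefore $D_{n+1}$ and, when $n$ is a cut, also $D_{\beta(n)+1}$.

**Proof of Eq. (1).** Give the endpoints of $D_n$ the labels $n$ and $\beta(n)$. By definition,

$$
\varphi(D_n)=g_n+g_{\beta(n)},\qquad |D_n|=e_n+e_{\beta(n)} .
$$

Let $E_k(j)$ count the labels $j$ among the lap images of $T^k$ on $D_2$. Each step raises every label by one, and each cut creates two new labels 1. Since $D_2$ carries the labels 1 and 2,

$$
E_k(j)=E_{k-j+1}(1)+\delta_{j,k+2},
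$$

where $E_i(1)=0$ for $i<0$.

Set $\mathcal A(z)=\sum_i(zt)^iE_i(1)$. The bound on the number of laps gives $0\le(1-z)\mathcal A(z)\le C$ for $0<z<1$. Also $|e_j|\le1$ and $|g_j|\le2j$. Summing $\varphi$, and then length, over all lap images yields

$$
\sum_kz^kF_k(D_2)=\mathcal A(z)\sum_j(zt)^{j-1}g_j+O(1),
$$

$$
\frac{|D_2|}{1-z}=\mathcal A(z)\sum_j(zt)^{j-1}e_j+O(1).
$$

Multiply by $1-z$ and let $z\uparrow1$. The second equation gives

$$
Z(a):=\sum_{j\ge1}t^{j-1}e_j\ge|D_2|/C>0. \tag{S4}
$$

By Lemma 2, the left side of the first equation, so multiplied, tends to $r|D_2|$. Dividing proves Eq. (1). The truncation bound follows from the bounds on $e_j$ and $g_j$. ∎

Equation (S4) also controls how the critical orbit moves with $a$, recovering the known transversality of the Tent family [S8]. On a parameter interval where $e_1,\dots,e_{n-1}$ do not vanish, $e_n$ is a polynomial. Differentiating the recursion gives

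$$
e_n'=a^{n-2}\sum_{j<n}t^{j-1}e_j=a^{n-2}\big(Z+O(t^n)\big),\qquad |e_n''|\le Cna^n . \tag{S5}
$$

Hence $|e_n'|\le Ca^n$ always, and $e_n'\ge ca^n$ for large $n$.

Since $|e_n|\le1$, every parameter interval in $(\sqrt2,2]$ contains a zero of some $e_n$. So slopes with a periodic turning point are dense there, and by renormalization they are dense in $(1,2]$. If the period at $a_0$ is $n$, then $e_n'(a_0)=a_0^{n-2}(1-a_0^{-n})Z(a_0)>0$.

## Bounding the Dependence on the Slope

**Proof of Theorem 3(i).** Fix $J$. An endpoint of a lap image of $T^k$ is of one of two kinds.

- It may be the image of an endpoint of $J$. There are two of these, and their $a$-derivatives are $O(a^k)$.
- It may be a point $c_j$ with $1\le j\le k$, coming from a point that first reaches $0$ at time $k-j$. There are at most $Ca^{k-j}$ of these, and their derivatives are $O(a^j)$.

The function $\varphi$ is Lipschitz in the endpoints. Except at finitely many slopes, therefore,

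$$
|\partial_aF_k(J)|\le kF_k(J)+Ct^k\Big(a^k+\sum_{j=1}^ka^{k-j}a^j\Big)\le C(k+1). \tag{S6}
$$

On a compact subset of $(\sqrt2,2]$, Eqs. (S3) and (S6) give $|r(a)-r(a')|\le Ck\delta+C\lambda^k$. Choosing $k$ of order $\ln(1/\delta)$ gives the stated modulus. Equation (S2) transfers it to the other intervals.

It remains to prove continuity across $\sqrt2$. On $[\frac43,2]$, the bound in (F1) and uniqueness make $\rho$ continuous in $a$ as an element of $L^1$. The set $A_m$ is a finite union of intervals with continuously varying endpoints. So $\mu(A_m)$ is continuous in $a$, and by Lemma 2 it converges uniformly to $r$. Equation (S2) extends continuity to $(1,2]$. ∎

For the rest of the argument, slopes lie in a fixed compact interval in $(\sqrt2,2]$. Define the total excess of flips

$$
u_a(J)=\sum_{k\ge0}\big(F_k(J)-r|J|\big),\qquad U_a(\gamma)=u_a([0,\gamma]),\qquad V_a(\gamma)=\frac{U_a(\gamma)}{\gamma}.
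$$

By Eq. (S3) the series converges uniformly, so $u$ is jointly continuous. Splitting the series after $K$ terms gives

$$
u(J)=\sum_{k<K}\big(F_k(J)-r|J|\big)+t^K\sum_Lu(T^KL), \tag{S7}
$$

where $L$ ranges over the laps of $T^K$ on $J$.

We also need two estimates:

$$
|u(J)|\le C|J|\ln\frac4{|J|},\qquad |u_a(J)-u_{a'}(J)|\le C\delta\ln^2\frac1\delta . \tag{S8}
$$

For the first, bound each term by $\min(|J|,C\lambda^k)$. For the second, apply Eq. (S6) and Theorem 3(i) to the first $O(\ln(1/\delta))$ terms, and Eq. (S3) to the rest.

Short intervals have a deficit of flips.

**Lemma 3.** *If the turning point is not periodic, then $V_a(\gamma)=-(r+o(1))\log_a(1/\gamma)$ as $\gamma\downarrow0$.*

*Proof.* Fix an integer $P$. Choose $\epsilon$ so that the first $P$ images of $[-\epsilon,\epsilon]$ avoid $0$. Let $K$ be the largest integer with $a^K\gamma\le\epsilon$.

Up to time $K$, all lap images of $[0,\gamma]$ have length at most $\epsilon$. Along any branch, successive cuts are therefore more than $P$ steps apart. Hence there are at most $2^{K/P}$ laps. A symbol can be flipped only at a cut, so $\sum_{k<K}F_k\le\gamma K/P$.

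The lap images at time $K$ have total length $a^K\gamma\ge\epsilon/2$. By Eq. (S8) and concavity, the last term of Eq. (S7) is at most $C\gamma\ln(8\cdot2^{K/P}/\epsilon)$ in absolute value. Thus

$$
|V_a(\gamma)+rK|\le CK/P+C\ln(8/\epsilon).
$$

Divide by $K$, let $\gamma\downarrow0$, and then let $P\to\infty$. ∎

## Perturbing a Periodic Slope

Call $[a_0,a_2]$ a *window of order $n$* if the turning point has least period $n$ at $a_0$ and

$$
0<e_n(a)<\min_{0<j<n}|e_j(a)|\qquad(a_0<a\le a_2).
$$

The next lemma expresses difference quotients of $r$ in a window through $V$.

**Lemma 4.** *Consider a window with $n(a_2-a_0)$ sufficiently small. There are functions $R$ and $Y$ on it such that, for $a>a_0$,*

$$
\frac{r(a)-r(a_0)}{a-a_0}=\frac{R(a)-R(a_0)}{a-a_0}+\frac{V_a(e_n(a))+Y(a)}{a}. \tag{S9}
$$

*They satisfy $|R'|\le Cn$, $|R''|\le Cn^2$, and $|Y|\le C$. The oscillation of $Y$ tends to zero with $n(a_2-a_0)$, uniformly over windows.*

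*Proof.* Throughout the window, the cuts $j<n$ and the values $\beta(j)$ for $j\le n$ are constant. At $a_0$ we have $e_{\beta(n)}=|D_n|>0$. Hence $n$ is a cut for $a>a_0$, and $\beta(n)$ is a cut or equals 1.

Let $M$ be the adjacency matrix of the following graph on $\{2,\dots,n\}$. It has arrows $j\to j+1$ for $j<n$. It also has arrows $j\to\beta(j)+1$ for each cut $j<n$ and for $j=n$.

At $a_0$ this graph describes all lap images of the core. For $a>a_0$, the level $D_n$ has one further image, $D_{n+1}=T[0,\gamma]$, where $\gamma=e_n(a)$.

Let $\boldsymbol\ell$, $\boldsymbol\varphi$, and $\mathbf u$ be the vectors with entries $|D_j(a)|$, $\varphi(D_j(a))$, and $u_a(D_j(a))$. Let $N_k(j)$ count paths of length $k$ from 2 to $j$. Take $w$ to be a limit point of the Cesàro means of $a_0^{-k}N_k/|D_2(a_0)|$. Then

$$
wM=a_0w,\qquad w\cdot\boldsymbol\ell(a_0)=1,\qquad w\cdot\boldsymbol\varphi(a_0)=r(a_0),\qquad 0\le w_j\le Ca_0^{-j}.
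$$

The third relation is Lemma 2. For the last, each label $j$ at step $k\ge j$ descends from a distinct label 1 at step $k-j+1$. Hence $N_k(j)\le Ca_0^{k-j}$.

Let $\mathbf 1_n$ be the $n$th unit vector. Additivity of length, and Eq. (S7) with $K=1$, give

$$
\boldsymbol\ell=tM\boldsymbol\ell+\gamma\mathbf 1_n,\qquad 
\mathbf u=\boldsymbol\varphi-r\boldsymbol\ell+tM\mathbf u+\big(U_a(\gamma)+r\gamma\big)\mathbf 1_n .
$$

Multiply by $w$ and put $\kappa=(a-a_0)/a$:

$$
\kappa\,w\cdot\boldsymbol\ell=w_n\gamma,\qquad 
\kappa\,w\cdot\mathbf u=w\cdot\boldsymbol\varphi-r\,w\cdot\boldsymbol\ell+w_n\gamma\big(V_a(\gamma)+r\big).
$$

Eliminating $w_n\gamma$ gives $r=R+\kappa(V_a(\gamma)+Y)$, where

$$
R=\frac{w\cdot\boldsymbol\varphi}{w\cdot\boldsymbol\ell},\qquad Y=r-\frac{w\cdot\mathbf u}{w\cdot\boldsymbol\ell}.
$$

Since $R(a_0)=r(a_0)$, this is Eq. (S9).

To bound $R$, we show that each $\varphi(D_j)$ is a single polynomial on the window. It is zero if $j<n$ is not a cut, and it is $2e_n$ if $j=n$. For a cut $j<n$ it is $2\min(e_j,e_{\beta(j)})$. A tie $e_j=e_{\beta(j)}$ would give $e_n=e_{n-j+\beta(j)}$, which the definition of a window excludes.

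Equation (S5) and $w_j\le Ca_0^{-j}$ now show that $w\cdot\boldsymbol\varphi$ and $w\cdot\boldsymbol\ell$ have first derivatives $O(n)$ and second derivatives $O(n^2)$. In particular, $w\cdot\boldsymbol\ell=1+O(n(a-a_0))$. The bounds on $R$ follow. The claims about $Y$ follow from the exponential bound on $w_j$ and the uniform continuity of $r$ and $u$. ∎

**Proof of Theorem 3(ii).** Let $a_0>\sqrt2$ have period $n$. Then $n\ge3$, so $a_0^n>2$. Since $e_n'(a_0)>0$, the interval $[a_0,a_0+\delta]$ is a window for small $\delta$. At $a=a_0+\delta$, the number $\gamma=e_n(a)$ is comparable to $\delta$. Constants in this proof may depend on $a_0$.

Fix $\epsilon$ so small that $[0,\epsilon]$ is not cut before time $n$, for all $a$ near $a_0$. For $\gamma\le s\le\epsilon$ we have $T^n[0,s]=\langle\gamma,a^ns-\gamma\rangle$, and $a^ns-\gamma\ge\gamma$.

For positive $x$ and $y$, Eq. (S7) gives $u(\langle x,y\rangle)=U(x)+U(y)+2\min(x,y)$. Consequently

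$$
U(s)=-rns+t^n\big[U(\gamma)+U(a^ns-\gamma)+2\gamma\big].
$$

Put $s_0=\gamma$, $s_{i+1}=a^ns_i-\gamma$, and $\theta=1-1/(a^n-1)>0$. Then $t^{ni}s_i=\theta\gamma+O(t^{ni}\gamma)$. Let $K$ be the first index with $s_K>\epsilon$. Then $t^{nK}=O(\gamma)$ and $nK=\log_a(1/\gamma)+O(1)$. Iterating the last display $K$ times yields

$$
\Big(1-\sum_{i=1}^Kt^{ni}\Big)U(\gamma)=-rnK\theta\gamma+O(\gamma).
$$

The factor on the left is $\theta+O(\gamma)$. Hence $V_a(\gamma)=-r\log_a(1/\gamma)+O(1)$.

Substitute this into Eq. (S9). By Theorem 3(i), we may replace $a$ by $a_0$ in the coefficient. Since $b=\log_2a-r$, Eq. (2) follows. Its form is preserved by Eq. (S2), so it holds at every periodic slope in $(1,2]$. ∎

## Ruling Out a Derivative

**Proof of Theorem 3(iii).** By Eq. (S2), it suffices to treat $a_*\in(\sqrt2,2]$, where at $a_*=2$ we consider the left derivative. Periodic slopes are covered by part (ii). So assume the turning point is not periodic at $a_*$, and write $t=1/a_*$ and $r_*=r(a_*)$.

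Call a scale $\gamma$ *good* if

$$
V_{a_*}(\gamma)-V_{a_*}(\gamma/2)\ge r_*/2 .
$$

For every small $d$ there is a good scale in $[d^2,d/4]$. Indeed, by Lemma 3 the average of the left side over successive halvings across this range tends to $r_*\log_{a_*}2\ge r_*$.

We claim that there is a sequence of windows $[a_0,a_2]$, with orders $n\to\infty$, such that $\gamma=e_n(a_2)$ is good and

$$
|a_0-a_*|+|a_2-a_*|=O(t^n\gamma),\qquad \ln(1/\gamma)=O(n^2). \tag{S10}
$$

*Case 1: $\inf_{j\ge1}|c_j(a_*)|=0$.* Here $a_*<2$. Take a large $m$ for which $d=|c_m(a_*)|$ is smaller than all earlier $|c_j(a_*)|$ with $j\ge1$. Choose a good $\gamma\in[d^2,d/4]$. Let $n$ be the first positive time with $|c_n(a_*)|\le3\gamma$. Then $n>m$.

Consider the parameter interval $Q=\{|a-a_*|\le Lt^n\gamma\}$, where $L$ is a large constant. On $Q$,

$$
|c_j(a)-c_j(a_*)|\le CL\,t^{n-j}\gamma\qquad(j\le n).
$$

Fix $q$ with $CLt^q\le1$. For $0<j\le n-q$ it follows that $|c_j(a)|>2\gamma$.

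For $n-q<j<n$, use the inequality $|c_{n-j}|\le|c_n|+a_*^q|c_j|$ at $a_*$. It bounds $|c_j(a_*)|$ below by a positive constant independent of $m$. So $|c_j(a)|>2\gamma$ for these $j$ too, once $m$ is large.

By Eq. (S5), $e_n$ increases on $Q$ with derivative at least $ca_*^n$. For $L$ large, its range contains $[0,\gamma]$. The preimage of $[0,\gamma]$ is the required window.

It remains to bound $\gamma$ below. The slope $a_0$ is a root of a polynomial of degree $n-1$ with all coefficients $\pm1$. It is therefore an algebraic integer whose conjugates have modulus less than 2. Thus $e_m(a_0)$ is a nonzero algebraic integer, of degree less than $n$, whose conjugates have modulus less than $2^m$. Its norm is at least 1 in absolute value, so $|e_m(a_0)|\ge2^{-n^2}$. Since $|e_m(a_0)|\le d+CL\gamma$ and $d^2\le\gamma\le d$, we obtain $\ln(1/\gamma)=O(n^2)$.

*Case 2: $|c_j(a_*)|\ge2\eta>0$ for all $j\ge1$.* For a small fixed $\epsilon$, put $Q_N=[a_*-\epsilon t^N,a_*]$. On $Q_N$ we have $|c_j|\ge\eta$ for $1\le j\le N$. By Eq. (S5), for large $N$ the map $c_N$ sends $Q_N$ monotonically onto an interval of length at least $c\epsilon$.

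Along a subsequence, these images all contain one open interval $W$. By expansion, $W$ contains a point $z$ that first reaches $0$ under $T_{a_*}$ at some time $q\ge1$. Fix a good $\gamma<\eta$ so small that:

- the interval $W'=[z-2t^q\gamma,\,z+2t^q\gamma]$ lies in $W$;
- the images $T_{a_*}^iW'$, for $0\le i<q$, avoid $[-2\gamma,2\gamma]$.

Put $n=N+q$, and consider the parameters in $Q_N$ with $c_N\in W'$. For large $N$ in the subsequence, $|c_j|>\gamma$ there for all $0<j<n$, and the range of $c_n$ contains $[-\gamma,\gamma]$. By Eq. (S5), this parameter interval contains a window with $e_n(a_2)=\gamma$. Because $\gamma$ and $q$ are fixed, Eq. (S10) holds. These windows lie to the left of $a_*$, so the case $a_*=2$ is included.

*Comparing slopes.* In each window, choose $a_1$ with $e_n(a_1)=\gamma/2$, and put $\Delta=t^n\gamma$. By Eq. (S5), both $a_1-a_0$ and $a_2-a_0$ are comparable to $\Delta$. Define

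$$
S_i=\frac{r(a_i)-r(a_0)}{a_i-a_0}\qquad(i=1,2).
$$

All three parameters lie within $O(\Delta)$ of $a_*$. If $r$ had a finite derivative at $a_*$, both $S_1$ and $S_2$ would converge to it.

Now subtract the two instances of Eq. (S9). The terms containing $R$ differ by $O(n^2\Delta)$, and those containing $Y$ differ by $o(1)$. By Eqs. (S8) and (S10), replacing $V_{a_i}/a_i$ with $V_{a_*}/a_*$ costs at most

$$
\frac{C\Delta\ln^2(1/\Delta)}{\gamma}+C\Delta\ln\frac4\gamma=O(n^4t^n).
$$

Therefore

$$
S_2-S_1=\frac{V_{a_*}(\gamma)-V_{a_*}(\gamma/2)}{a_*}+o(1)\ge\frac{r_*}{2a_*}+o(1).
$$

Since $r_*>0$, the two slopes cannot have a common finite limit. Thus $r$ has no finite derivative at $a_*$, and neither does $b=\log_2a-r$. ∎

### Supplementary References

S1. G. Keller, Ergodic Theory Dynam. Systems **10**, 717 (1990); A. M. Blokh and M. Yu. Lyubich, Ann. Sci. Éc. Norm. Supér. **24**, 545 (1991).

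S2. H. Bruin and J. Hawkins, Ergodic Theory Dynam. Systems **21**, 1009 (2001).

S3. M. Shub and D. Sullivan, Ergodic Theory Dynam. Systems **5**, 285 (1985).

S4. J. F. Ritt, Trans. Amer. Math. Soc. **23**, 16 (1922).

S5. S. Ito, S. Tanaka, and H. Nakada, Tokyo J. Math. **2**, 221 and 241 (1979).

S6. A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. **186**, 481 (1973); T.-Y. Li and J. A. Yorke, ibid. **235**, 183 (1978).

S7. G. Keller and C. Liverani, Ann. Scuola Norm. Sup. Pisa Cl. Sci. **28**, 141 (1999).

S8. K. Brucks and M. Misiurewicz, Ergodic Theory Dynam. Systems **16**, 1173 (1996).
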